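\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\uT}{\underline{T}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\nlra}{\nleftrightarrow}

\begin{document}

\title[Contours for arbitrary couplings]{Contours and Peierls estimates\\ in Ising ferromagnets with arbitrary couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassandro, Ferrari, Merola and Presutti established Peierls estimates for Ising chains with couplings $|x-y|^{-2+\alpha}$, $0\le\alpha\le 1/2$, and a large nearest neighbor term. We prove Peierls estimates for every Ising ferromagnet whose spontaneous magnetization is, at some temperature, bounded away from zero uniformly in the site. This condition is also necessary. No decay law, monotonicity or translation invariance is assumed. Erasing a contour releases a fraction of its energy as close to one as we wish, and for translation invariant couplings the sum over contours converges below a universal fraction of the critical temperature. As a consequence, the phase transition survives every perturbation with relative bound smaller than one, whatever its sign and number of bodies.

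\medskip\noindent
Key words: Long range interactions, Contours, Peierls estimates, Phase transitions, Cutsets
\end{abstract}

\maketitle

\section{Introduction}

Among the proofs of a phase transition, that of Peierls best tolerates a change of the Hamiltonian. It rests on two facts: erasing a contour lowers the energy, and there are not too many contours with a given energy. Correlation inequalities and comparisons with percolation often lead to shorter proofs, but they are lost when some coupling has the wrong sign. It is therefore natural to ask which ferromagnets possess contours with these two properties. For long range forces this is delicate, because an interface can be screened by many distant ones.

The test case has been the chain with couplings $J(n)=n^{-2+\alpha}$. Its phase transition is due to Dyson, \cite{Dy}, for $0<\alpha<1$, and to Fr\"ohlich and Spencer, \cite{FS}, for $\alpha=0$. The latter proof introduced multiscale contours, for which Imbrie, \cite{Im}, developed a cluster expansion. Cassandro, Ferrari, Merola and Presutti, \cite{CFMP}, decomposed the configurations into triangles, grouped the triangles into contours, and obtained Peierls estimates for $0\le\alpha\le1/2$ and $J(1)\gg1$. The limits of their energy bound were studied by Littin and Picco, \cite{LP}, and the condition on $J(1)$ was removed for part of the range in \cite{BEEKR}. Affonso, Bissacot, Corsini and Welsch, \cite{ABCW}, then reached all $\alpha\in[0,1)$ without a large $J(1)$, showing that the erasure of an external contour releases half of its energy; see also \cite{BC}. As pointed out in \cite{ABCW}, the method needs a decreasing $J$ with $\liminf n^2J(n)>0$.

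Order has recently been proved for many more couplings, by means of percolation. Hartarsky, Severo and Teixeira, \cite{HST}, showed that a weighted graph percolates if the reciprocal of its isoperimetric profile has a small sum over the dyadic scales. Wang, Li, Chen and Yao, \cite{WLCY}, proved by a block renormalization that a translation invariant ferromagnetic chain with summable couplings has a phase transition if and only if
\begin{equation}\label{1.1}
\liminf_{N\to\infty}\frac1{\ln N}\sum_{n\ge1}\min\{n,N\}\,J(n)>0 .
\end{equation}
These proofs reach the Ising model through the FK inequalities, and do not yield an energy bound for contours of spin configurations. In the opposite direction, Easo, Severo and Tassion, \cite{EST}, proved that a locally finite \emph{unweighted} graph percolates uniformly for some $p<1$ only if it has at most exponentially many minimal cutsets of each size around each vertex. This settles our question for nearest neighbor models with equal couplings, where there is no screening.

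In this paper we answer the question for arbitrary couplings. Let $V$ be a countably infinite set and
\begin{equation}\label{1.2}
h(\si)=\sum_{\{x,y\}\subset V}J_{xy}\,\mathbf 1_{\si_x\ne\si_y},\qquad J_{xy}=J_{yx}\ge0,\qquad \sum_yJ_{xy}<\infty\ \text{ for each }x .
\end{equation}
For finite $\La\subset V$, let $\cX_\La$ be the set of configurations equal to $+1$ outside $\La$, and $\mu^+_{\La,\beta}$ the probability on $\cX_\La$ proportional to $e^{-\beta h}$. Put
\begin{equation}\label{1.3}
m(\beta)=\inf_\La\min_{x\in\La}\mu^+_{\La,\beta}(\si_x),\qquad \beta_*=\inf_{\beta>0}\frac{\beta}{m(\beta)} .
\end{equation}
Thus $\beta_*<\infty$ means that the system is \emph{uniformly ordered} at some temperature. For translation invariant couplings on $\Zz^d$, $m(\beta)$ is the spontaneous magnetization, and $m(\beta)^2\ge1-\beta_c^2/\beta^2$ for $\beta>\beta_c$ by \cite[Theorem 2.1]{DT}. In that case $\beta_c\le\beta_*\le2\beta_c$.

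For finite $A$ let $H(A)=\sum_{x\in A,y\notin A}J_{xy}$, and let $\si^A$ be $\si$ with the spins in $A$ reversed. We say that \emph{the Peierls estimates hold with constants $(\eps,b)$} if the following is true for every finite $\La$ and $x\in\La$. To each $\si\in\cX_\La$ with $\si_x=-1$ one can assign a \emph{droplet} $D=D_x(\si)$, with $x\in D\subset\La$, so that
\begin{equation}\label{1.4}
h(\si)-h(\si^{D})\ge(1-\eps)H(D)
\end{equation}
and so that the family $\cD_x$ of all the sets assigned in this way satisfies
\begin{equation}\label{1.5}
\sum_{D\in\cD_x}e^{-bH(D)}\le\frac14 .
\end{equation}
Both statements are deterministic. Our main result, Theorem \ref{main}, is that \emph{whenever $\beta_*<\infty$, the Peierls estimates hold for every $\eps\in(0,1/2]$, with}
\begin{equation}\label{1.6}
b=6\beta_*\Big(92+\ln\frac1\eps\Big).
\end{equation}
Conversely they imply $\beta_*\le4b$. In particular a translation invariant ferromagnet has Peierls estimates exactly when it has a phase transition. For chains this means \eqref{1.1}, which includes sparse couplings such as $J(2^k)=2^{-k}$, $J(n)=0$ otherwise.

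The left side of \eqref{1.4} never exceeds $H(D)$, and the logarithm in \eqref{1.6} is necessary, so the result is optimal up to the numerical constants. We have not tried to improve those, and we say nothing about $\beta$ between $\beta_c$ and a large universal multiple of $\beta_c$. Also, our contours may overlap, while those of \cite{CFMP} partition the configuration; the Peierls argument does not need a partition.

In Section \ref{sec:2} we decompose a configuration into cells, which replace the triangles of \cite{CFMP}. In Section \ref{sec:3} we group the cells into contours, prove \eqref{1.4}, and deduce the stability of the phase transition. Section \ref{sec:4} contains the entropy bounds. One of them starts from uniform order. A second one starts from lower bounds on $H$, and so it can be used to prove order. In Appendix \ref{app:A} we apply it to the chains of \cite{CFMP}, for all $\alpha\in[0,1)$ and $J(1)\ge0$, and to inhomogeneously diluted inverse square chains, which fall outside the criteria of \cite{HST,WLCY}. Appendix \ref{app:B} shows that neither the logarithm in \eqref{1.6} nor the uniformity of the order can be dispensed with.

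\section{Spin and cell configurations}\label{sec:2}

We fix a finite $\La$ and identify $V\setminus\La$ to a single site $\infty$, with $J_{y\infty}=\sum_{z\notin\La}J_{yz}$. A bond is a pair $e$ of sites with $J_e>0$. For a set $E$ of bonds, $J(E)=\sum_{e\in E}J_e$. For $A\subset\La$, $\partial A$ is the set of bonds with exactly one endpoint in $A$, so that $H(A)=J(\partial A)$. If $M(\si)=\{y:\si_y=-1\}$, then $h(\si)=H(M(\si))$ and $M(\si^A)=M(\si)\triangle A$. Since $\partial(A\triangle B)=\partial A\triangle\partial B$,
\begin{equation}\label{2.1}
H(A\triangle B)=H(A)+H(B)-2I(A,B),\qquad I(A,B):=J(\partial A\cap\partial B).
\end{equation}

A \emph{cell} is a nonempty set $T\subset\La$ such that
\begin{equation}\label{2.2}
J(\partial A\setminus\partial T)\ge\tfrac14\qquad\text{for all }A\subset\La,\ A\ne\emptyset,\ A\ne T .
\end{equation}
In words, neither $T$ nor its complement can be split in two by cutting couplings of total strength less than $1/4$. For unit nearest neighbor couplings the cells are the connected sets with connected complement, that is, the interiors of the usual contours.

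The definition depends on the unit of energy. We call $t>0$ \emph{admissible} if, after replacing $J$ by $tJ$, we have in every finite $\La$
\begin{equation}\label{2.3}
H(A)\ge1\quad\text{for }\emptyset\ne A\subset\La,\qquad\qquad \sum_{\text{cells }T\ni y}e^{-87H(T)}\le1\quad\text{for }y\in\La .
\end{equation}
Admissible values will be found in Section \ref{sec:4}. In the rest of this section, and in Subsections \ref{sub:3.1}, \ref{sub:3.2} and \ref{sub:4.1}, we assume \eqref{2.3}.

For a family $\Ga$ of cells, let $D(\Ga)$ be the set of sites which lie in an odd number of members of $\Ga$, and let $\|\Ga\|=\sum_{T\in\Ga}H(T)$.

\begin{lemma}\label{cells}
For each $\si\in\cX_\La$ there is a family $\uT(\si)$ of distinct cells such that $D(\uT(\si))=M(\si)$ and
\begin{equation}\label{2.4}
H(D(\Ga))\ge\tfrac12\|\Ga\|\qquad\text{for all }\Ga\subset\uT(\si).
\end{equation}
\end{lemma}

\begin{proof}
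Among the finite lists $T_1,\dots,T_n$ of nonempty subsets of $\La$ whose symmetric difference is $M(\si)$, choose one which minimizes $\sum_i\big(H(T_i)-\frac12\big)$. A minimizer exists, because each term is at least $1/2$. No nonempty sublist has empty symmetric difference, since it could be deleted. In particular the $T_i$ are distinct.

Suppose that $T_i$ violates \eqref{2.2} for some $A$, and replace it by the two sets $A$ and $A\triangle T_i$. By \eqref{2.1} the sum changes by $2J(\partial A\setminus\partial T_i)-\frac12<0$, which is impossible. Hence each $T_i$ is a cell. Finally, replacing a nonempty sublist $\Ga$ by the single set $D(\Ga)$ cannot lower the sum. Thus
\[
H(D(\Ga))-\tfrac12\ge\sum_{T\in\Ga}\big(H(T)-\tfrac12\big)\ge\tfrac12\|\Ga\| .\qedhere
\]
\end{proof}

We fix one such family for each $\si$. Inequality \eqref{2.4} says that the cells interact weakly on average. A particular cell may nevertheless be screened completely by a large number of others, each of which interacts very little with it. For this reason we cannot erase cells one at a time, nor decide pair by pair which cells belong together.

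\section{Contours and Peierls estimates}\label{sec:3}

In Subsection \ref{sub:3.1} we attach to a cell whole groups of other cells, when these occur with an unusually high density, and we define contours by iterating this operation. The energy bound is proved in Subsection \ref{sub:3.2}. In Subsection \ref{sub:3.3} it is combined with the results of Section \ref{sec:4}.

\subsection{Contours}\label{sub:3.1}

Fix $\eps\in(0,1/2]$ and put
\begin{equation}\label{3.1}
\delta=\frac{\eps}{100},\qquad a=87+\ln\frac1\delta,\qquad w(T)=e^{-aH(T)} .
\end{equation}
By \eqref{2.3}, $\sum_{T\ni y}w(T)\le\delta$ for every $y$. If $e\in\partial T'$, then $T'$ contains one of the two endpoints of $e$. Therefore, summing over all the cells $T'$ in $\La$,
\begin{equation}\label{3.2}
\sum_{T'}w(T')\,I(T,T')=\sum_{e\in\partial T}J_e\sum_{T':\,e\in\partial T'}w(T')\le2\delta H(T).
\end{equation}

Given a cell $T$, list all the cells in $\La$ as $T_1,\dots,T_N$, so that $I_n:=I(T,T_n)$ is nonincreasing. Ties are broken once and for all. Let $W_n=w(T_1)+\dots+w(T_n)$, $W_0=0$. A set $G$ of cells is \emph{bound to $T$} if, for some $n\ge0$,
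\begin{equation}\label{3.3}
G\subset\{T_1,\dots,T_n\}\qquad\text{and}\qquad |G|\ge12\,W_n .
\end{equation}
The empty set is bound to $T$. This notion does not depend on the spin configuration. The next lemma adapts an argument for singletons from the theory of expectation thresholds, see Talagrand, \cite{Ta}, and \cite{FKP}.

\begin{lemma}\label{bound}
Let $T$ be a cell.

(i) Every set $\cS$ of cells has a subset $G$, bound to $T$, such that $\sum_{T'\in\cS\setminus G}I(T,T')\le24\,\delta H(T)$.

(ii) $\displaystyle\sum_{G\text{ bound to }T}\ \prod_{T'\in G}\big(2w(T')\big)\le2$.
\end{lemma}

\begin{proof}
(i) Let $s_n=|\cS\cap\{T_1,\dots,T_n\}|$, let $p$ be the largest $n\in\{0,\dots,N\}$ with $s_n\ge12W_n$, and let $G=\cS\cap\{T_1,\dots,T_p\}$. Then $G$ is bound to $T$, and $s_n-s_p<12W_n$ for $n>p$. Setting $I_{N+1}=0$ and summing by parts,
\[
\sum_{T'\in\cS\setminus G}I(T,T')=\sum_{n>p}(I_n-I_{n+1})(s_n-s_p)\le12\sum_{n=1}^N(I_n-I_{n+1})W_n=12\sum_{n=1}^Nw(T_n)I_n .
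\]
Now use \eqref{3.2}.

(ii) The bound sets with $k\ge1$ elements all lie in the longest initial segment of the list with $W_n\le k/12$. They contribute at most $(k/6)^k/k!\le(e/6)^k\le2^{-k}$. The empty set contributes $1$.
\end{proof}

Let now $\si_x=-1$. We first select all the cells of $\uT(\si)$ which contain $x$, and call them roots. Then we examine the selected cells one at a time, in a fixed order of priority, each of them once. When $T$ is examined, we apply Lemma \ref{bound}(i) with $\cS$ the set of the cells of $\uT(\si)$ not yet selected. We select the members of the resulting set $G$, and call them the children of $T$. The procedure ends when all the selected cells have been examined.

The family $\Ga=\Ga_x(\si)$ of the selected cells is the \emph{contour of $x$}, and $D_x(\si):=D(\Ga)$ is its droplet. The construction gives the following properties.

\medskip
\noindent\textbf{P.0} $x\in D_x(\si)\subset\La$. Indeed $x$ lies in an odd number of cells of $\uT(\si)$, and all of them are in $\Ga$.

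\smallskip
\noindent\textbf{P.1} For every $T\in\Ga$, $\ \sum_{T'\in\uT(\si)\setminus\Ga}I(T,T')\le24\,\delta H(T)$.

\smallskip
\noindent\textbf{P.2} $\Ga$ is the set of nodes of a nonempty rooted forest. The roots contain $x$, and the children of each node form a set bound to that node.

\subsection{Peierls estimates}\label{sub:3.2}

\begin{thm}\label{energy}
Assume \eqref{2.3}. If $\si\in\cX_\La$, $\si_x=-1$ and $D=D_x(\si)$, then
\[
h(\si)-h(\si^D)\ge(1-\eps)H(D).
\]
\end{thm}

\begin{proof}
Let $\Ga=\Ga_x(\si)$ and $M'=M(\si^D)=D(\uT(\si)\setminus\Ga)$. Since $M(\si)=M'\triangle D$, \eqref{2.1} gives
\[
h(\si)-h(\si^D)=H(D)-2I(D,M').
\]
A bond of $\partial D\cap\partial M'$ belongs to $\partial T\cap\partial T'$ for some $T\in\Ga$ and $T'\in\uT(\si)\setminus\Ga$. By P.1 and \eqref{2.4},
\[
2I(D,M')\le48\,\delta\|\Ga\|\le96\,\delta H(D)\le\eps H(D).\qedhere
\]
\end{proof}

\subsection{Phase transitions}\label{sub:3.3}

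\begin{thm}\label{main}
Let $J$ be as in \eqref{1.2} and $0<\eps\le1/2$.

(i) If $t$ is admissible, the Peierls estimates \eqref{1.4}--\eqref{1.5} hold with $b=2t\,(92+\ln(1/\eps))$.

(ii) If $\beta_*<\infty$, they hold with $b=6\beta_*(92+\ln(1/\eps))$.

(iii) Conversely, if they hold with constants $(\eps,b)$, then $m(2b)\ge1/2$ and $\beta_*\le4b$.
\end{thm}

\begin{proof}
For the couplings $tJ$, \eqref{1.4} is Theorem \ref{energy}, and Theorem \ref{trees} below gives \eqref{1.5} with $b=2a$. Since $a\le92+\ln(1/\eps)$, (i) follows on returning to the original units. By Theorem \ref{order} below $3\beta_*$ is admissible, which proves (ii).

For fixed $D$ the map $\si\mapsto\si^D$ is a bijection of $\cX_\La$. Hence \eqref{1.4} implies the Peierls bound
\begin{equation}\label{3.4}
\mu^+_{\La,\beta}\big(\si_x=-1,\ D_x(\si)=D\big)\le e^{-(1-\eps)\beta H(D)} .
\end{equation}
At $\beta=2b$, summing over $D\in\cD_x$ gives $\mu^+_{\La,\beta}(\si_x=-1)\le1/4$, and (iii) follows.
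\end{proof}

Let $\phi(L)=\inf\{H(A):L\le|A|<\infty\}$. Suppose that $\beta\ge2\beta_*$ and that $\kappa:=\beta-\beta_*\big(553+6\ln(\beta/\beta_*)\big)$ is nonnegative. With the choice $\eps=\beta_*/\beta$, \eqref{3.4} and \eqref{1.5} give
\begin{equation}\label{3.5}
\mu^+_{\La,\beta}\big(\si_x=-1,\ |D_x(\si)|\ge L\big)\le\tfrac14\,e^{-\kappa\,\phi(L)} .
\end{equation}
Note that $\kappa/\beta\to1$ as $\beta\to\infty$. For chains with nonincreasing $J$, $\phi(L)$ is the energy of an interval of $L$ sites, see Appendix \ref{app:A}. Thus \eqref{3.5} extends the droplet estimate of \cite{CFMP}, with the full Boltzmann exponent at low temperature.

Because \eqref{1.4} holds configuration by configuration, it can be used for Hamiltonians which are neither ferromagnetic nor symmetric.

\begin{cor}\label{stable}
Let $\beta_*<\infty$ and $0\le\theta<1$. Let $\{\Psi_X\}$ be an interaction, indexed by the finite sets $X\subset V$, such that $\sum_{X\ni y}\|\Psi_X\|_\infty<\infty$ for each $y$ and
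\begin{equation}\label{3.6}
\Big|\sum_X\big(\Psi_X(\si)-\Psi_X(\si^A)\big)\Big|\le\theta H(A)\qquad\text{for all $\si\in\{-1,1\}^V$ and all finite $A$.}
\end{equation}
Then the Hamiltonian $h+\sum_X\Psi_X$ has at least two DLR measures whenever
\[
\beta\ge\frac{12\beta_*}{1-\theta}\Big(92+\ln\frac2{1-\theta}\Big).
\]
\end{cor}

\begin{proof}
Take $\eps=(1-\theta)/2$ and $b$ as in \eqref{1.6}, so that $\beta\eps\ge b$. Reversing $D=D_x(\si)$ lowers the perturbed energy by at least $(1-\eps-\theta)H(D)=\eps H(D)$. As in \eqref{3.4}, the perturbed Gibbs measure with plus boundary conditions gives probability at most $1/4$ to $\si_x=-1$. The same holds for its weak limit points as $\La\uparrow V$, which are DLR measures. Condition \eqref{3.6} also holds for the interaction $\Psi_X(-\si)$. So there is a second DLR measure, which gives probability at most $1/4$ to $\si_x=+1$.
\end{proof}

The condition $\theta<1$ is sharp, since the perturbation $-h$ satisfies \eqref{3.6} with $\theta=1$. As an example, take a translation invariant chain with summable couplings $K(n)$ of either sign. Suppose that $K(\partial A)\ge c\,|K|(\partial A)$ for some $c\in(0,1]$ and all finite $A\subset\Zz$. This chain is a perturbation of the ferromagnet $J=|K|$ with $\theta=1-c$. By \cite{WLCY} and Corollary \ref{stable}, it has a phase transition as soon as $|K|$ satisfies \eqref{1.1}.

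\section{Entropy of contours}\label{sec:4}

In Subsection \ref{sub:4.1} we reduce the sum over contours to the sum over cells in \eqref{2.3}. The other two subsections bound the latter, by the same device. We construct a random set $\mathbf T$, without reference to any particular cell, such that
\begin{equation}\label{4.1}
\mathrm{Prob}(\mathbf T=T)\ge e^{-87H(T)}\qquad\text{for every cell }T\ni x .
\end{equation}
Summing over $T$ gives the second inequality in \eqref{2.3}. This way of counting cuts goes back to Karger, \cite{Ka}, and was used for percolation in \cite{EST,HST}.

\subsection{Trees of cells}\label{sub:4.1}

\begin{thm}\label{trees}
Assume \eqref{2.3}, and let $\cD_x$ be the range of the map $D_x$ of Subsection \ref{sub:3.1}. Then
\[
\sum_{D\in\cD_x}e^{-2aH(D)}\le e^{2\delta}-1\le\frac14 .
\]
\end{thm}

\begin{proof}
Consider the trees with root $T$ and depth at most $n$ in which the children of each node form a set bound to it. A cell is allowed to occur at several nodes. Let $Z_n(T)$ be the sum, over these trees, of the product of the weights $w$ of the nodes other than the root. Then $Z_0=1$ and
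\[
Z_{n+1}(T)=\sum_{G\text{ bound to }T}\ \prod_{T'\in G}w(T')Z_n(T').
\]
By Lemma \ref{bound}(ii) and induction, $Z_n\le2$ for all $n$. By P.2, summing over the nonempty sets of roots,
\[
\sum_\Ga\prod_{T\in\Ga}w(T)\le\prod_{T\ni x}\big(1+2w(T)\big)-1\le e^{2\delta}-1 ,
\]
where $\Ga$ runs over the possible contours of $x$. Each $D\in\cD_x$ equals $D(\Ga)$ for one of them, and then $e^{-2aH(D)}\le e^{-a\|\Ga\|}=\prod_{T\in\Ga}w(T)$ by \eqref{2.4}.
\end{proof}

\subsection{Cells in an ordered ferromagnet}\label{sub:4.2}

\begin{thm}\label{order}
If $\beta_*<\infty$, then $3\beta_*$ is admissible.
\end{thm}

Like the gluing argument of \cite{EST}, the proof finds a small set of sites to which every site is likely to be connected, and then connects this set. In \cite{EST} each new site is reached through a bond of fixed strength. Here all the bonds may be arbitrarily weak, and a single site may be very hard to reach. We show that the average cost is bounded if the sites are chosen greedily, in analogy with the maximum adjacency ordering of \cite{NI}.

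\begin{proof}
Let $P_t$ be independent percolation on $\La\cup\{\infty\}$, in which $e$ is open with probability $1-e^{-tJ_e}$. The union of independent configurations with laws $P_s$ and $P_t$ has law $P_{s+t}$. We use the FK representation of the magnetization, the domination of the FK measure by independent percolation, and Harris' inequality, see \cite{ACCN,Gr}. The first two give
\[
P_\beta(y\lra\infty)\ge\mu^+_{\La,\beta}(\si_y)\ge m(\beta).
\]
If $m(\beta)>0$, the integer $n=\lceil\ln4/m(\beta)\rceil$ is at most $3/m(\beta)$, and $P_{n\beta}(y\nlra\infty)\le(1-m(\beta))^n\le1/4$. By monotonicity and continuity in $t$, it follows that $P_t(y\lra\infty)\ge3/4$ at $t=3\beta_*$. In particular $\beta_*>0$. After replacing $J$ by $3\beta_*J$ we have
\begin{equation}\label{4.2}
P_1(y\lra\infty)\ge\tfrac34\qquad\text{for all }y\in\La .
\end{equation}
If $y\in A\subset\La$, then $e^{-H(A)}\le P_1(y\nlra\infty)\le1/4$, so $H(A)\ge1$. It remains to prove \eqref{4.1}.

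Fix a cell $T\ni x$. Let $J'$ be the couplings obtained by setting $J_e=0$ on $\partial T$, and $P'_t$ the corresponding percolation. By \eqref{2.2},
\begin{equation}\label{4.3}
J'(\partial A)\ge\tfrac14\qquad\text{for }\emptyset\ne A\subset\La\setminus\{x\}.
\end{equation}
Let $S_0=\{x,\infty\}$. Given $S_i$, put
\[
U_i=\big\{y:\ P_1'(y\lra S_i)>\tfrac12\big\}\supset S_i .
\]
If $U_i=\La\cup\{\infty\}$, stop and set $k=i$. Otherwise choose $y_{i+1}\notin U_i$ which maximizes $P'_1(y\lra U_i)$ among the sites outside $U_i$. Call the maximum $r_{i+1}$, and let $S_{i+1}=S_i\cup\{y_{i+1}\}$. The sets $S_i$ and $U_i$ are deterministic and increasing.

\medskip
\noindent\emph{Step 1: $k\le8H(T)$.} Let $\omega$ have law $P_1$ and let $\omega'=\omega\setminus\partial T$, which has law $P_1'$. Call $i\in\{1,\dots,k\}$ good if $y_i\nlra S_{i-1}$ in $\omega'$ and $y_i\lra\infty$ in $\omega$. Since $y_i\notin U_{i-1}$, \eqref{4.2} shows that $i$ is good with probability at least $1/4$. For good indices the $\omega'$-clusters of the $y_i$ are distinct and do not contain $\infty$. Each of them therefore contains an endpoint of an open bond of $\partial T$. The expected number of such endpoints is at most $2H(T)$, so $k/4\le2H(T)$.

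\medskip
\noindent\emph{Step 2: for $0<\rho\le1/4$, the number $n(\rho)$ of indices with $r_i\le\rho$ is at most $32\rho k$.} Write $n=n(\rho)$. Let $i_1<\dots<i_n$ be the indices such that $r_{i_j+1}\le\rho$, and put $i_{n+1}=k$. Define
\[
B_j=U_{i_{j+1}}\setminus U_{i_j},\qquad X_j=S_{i_{j+1}}\setminus S_{i_j},\qquad 1\le j\le n .
\]
Then $\emptyset\ne X_j\subset B_j\subset\La\setminus\{x\}$, and $U_{i_1},B_1,\dots,B_n$ partition $\La\cup\{\infty\}$. Let $E_j$ be the set of bonds outside $\partial T$ which join $B_j$ to $U_{i_j}$. By \eqref{4.3},
\begin{equation}\label{4.4}
\frac n4\le\sum_jJ'(\partial B_j)\le2\sum_jJ(E_j).
\end{equation}
Since $\sum_j|X_j|\le k$, it suffices to prove that $J(E_j)\le4\rho|X_j|$.

Fix $j$, and write $U=U_{i_j}$, $X=X_j$. By the greedy choice, $P_1'(y\lra U)\le\rho$ for every $y\notin U$. A site $y\in B_j$ is connected to $S_{i_j}\cup X\subset U\cup X$ with probability larger than $1/2$. Hence
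\[
P_1'(y\lra X,\ y\nlra U)\ge\tfrac12-\rho\ge\tfrac14 .
\]
Let $e\in E_j$ have the endpoint $y\in B_j$. In the last event $e$ is closed. Let $F_e$ be the set of the configurations obtained from that event by opening $e$. Then
\[
P_1'(F_e)\ge\tfrac14\,(e^{J_e}-1)\ge\tfrac14J_e .
\]
On $F_e$, the cluster of $y$ in the complement of $U$ meets $X$, and $e$ is the only open bond from this cluster to $U$. Different bonds $e$ thus correspond to disjoint clusters, and $\sum_{e\in E_j}\mathbf 1_{F_e}$ is at most the number of sites of $X$ connected to $U$. Taking expectations, $J(E_j)/4\le\rho|X|$, as required.

\medskip
\noindent\emph{Step 3: connecting $S_k$.} By Step 2 and the trivial bound $n(\rho)\le k$,
\[
\sum_{i=1}^k\ln\frac1{r_i}=\int_0^1n(\rho)\,\frac{d\rho}\rho\le(8+\ln4)\,k .
\]
View $P_2'$ as the union of two independent copies of $P_1'$. With probability $r_i$ the first copy connects $y_i$ to some site of $U_{i-1}$. The second then connects that site to $S_{i-1}$ with probability larger than $1/2$. So $P_2'(y_i\lra S_{i-1})\ge r_i/2$. By Harris' inequality and Step 1,
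\begin{equation}\label{4.5}
P_2'\big(y_i\lra\{x,\infty\}\text{ for all }i\le k\big)\ge\prod_{i=1}^k\frac{r_i}2\ge e^{-(8+\ln8)k}\ge e^{-81H(T)} .
\end{equation}

\medskip
\noindent\emph{Step 4: the random set.} Let $\omega_0,\omega_1,\dots$ be independent, $\omega_0$ with law $P_2$ and the others with law $P_1$. Let $C_{-1}=\{x,\infty\}$, and let $C_n$ be the set of sites connected to $C_{n-1}$ in $\omega_n$. We keep all the open bonds of $\omega_0$ and, for $n\ge1$, the open bonds of $\omega_n$ with an endpoint outside $C_{n-1}$. Let $\mathbf T$ be the set of sites connected to $x$ by kept bonds. This definition does not involve $T$.

Every site of $C_n$ is joined to $x$ or to $\infty$ by kept bonds. So $\mathbf T=T$ if the $C_n$ exhaust $\La\cup\{\infty\}$ and no bond of $\partial T$ is kept.

Define $C_n'$ in the same way from the configurations $\omega'_n=\omega_n\setminus\partial T$. Suppose that all the bonds of $\partial T$ are closed in $\omega_0$ and that, for each $n\ge1$, those not contained in $C'_{n-1}$ are closed in $\omega_n$. By induction $C_n=C_n'$ for all $n$, and no bond of $\partial T$ is kept. Given all the $\omega_n'$, this happens with probability $e^{-2H(T)-Y}$, where
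\[
Y=\sum_{n\ge1}J\big(\{e\in\partial T:\ e\not\subset C'_{n-1}\}\big).
\]
Let $\mathcal E=\{S_k\subset C_0'\}$, an event which depends only on $\omega_0'$. Its probability is bounded in \eqref{4.5}. Since $U_k$ contains all sites, each of $\omega_1',\omega_2',\dots$ connects a given site $y$ to $S_k$ with probability larger than $1/2$. Hence $\mathrm{Prob}(y\notin C'_n\mid\mathcal E)\le2^{-n}$. On $\mathcal E$ the $C'_n$ thus exhaust all sites almost surely, and
\[
\mathbb E(Y\mid\mathcal E)\le2H(T)\sum_{n\ge0}2^{-n}=4H(T).
\]
By Jensen's inequality, $\mathrm{Prob}(\mathbf T=T)\ge e^{-(81+2+4)H(T)}$, which is \eqref{4.1}.
\end{proof}

\subsection{Cells under an energy condition}\label{sub:4.3}

We now bound the entropy of the cells without assuming order. The hypothesis is that the couplings can be shared among the scales, so that each share suffices for the sets of its own scale. Using the same couplings at all scales gives a summability condition as in \cite{HST}, see Appendix \ref{app:A}. Using different ones also covers logarithmic energies.

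\begin{thm}\label{layers}
Let $0=k_0<k_1<\cdots$ be integers. Let $J^{(j)}\ge0$, $j\ge0$, be couplings with $\sum_jJ^{(j)}\le tJ$, such that for all $j$ and all $A\subset V$,
\begin{equation}\label{4.6}
J^{(j)}(\partial A)\ge\ell_j:=k_{j+1}-k_j+\ln(j+1)\qquad\text{if }\ 2^{k_j}\le|A|<2^{k_{j+1}} .
\end{equation}
Then $t$ is admissible.
\end{thm}

\begin{proof}
Replacing $J$ by $tJ$, we may take $t=1$. As $\ell_j\ge1$, the first inequality in \eqref{2.3} holds. Put $L_j=J^{(j)}+(j+1)^{-2}J$.

Start from the partition of $\La\cup\{\infty\}$ into single sites, and call a block \emph{free} if it contains neither $x$ nor $\infty$. While there are free blocks, pick the first one $A$, in a fixed order, among those of smallest cardinality. Say that $A$ has level $j$ if $2^{k_j}\le|A|<2^{k_{j+1}}$. Choose a bond of $\partial A$ with probability proportional to $L_j$, and merge the two blocks which it joins. Two blocks remain at the end, and $\mathbf T$ is the one containing $x$.

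Fix a cell $T\ni x$. For a picked block $A$ of level $j$ let
\[
f(A)=L_j(\partial A\cap\partial T),\qquad g(A)=L_j(\partial A\setminus\partial T)\ge\tfrac14(j+1)^{-2},
\]
the inequality being \eqref{2.2}. Consider the modified procedure in which the bond is chosen in $\partial A\setminus\partial T$, with probability proportional to $L_j$. It always ends with the blocks $T$ and its complement. Comparing the probabilities of each run in the two procedures,
\[
\mathrm{Prob}(\mathbf T=T)=\mathbb E^{\rm mod}\prod_{A\text{ picked}}\Big(1+\frac{f(A)}{g(A)}\Big)^{-1}.
\]
Since $32\sum_jL_j\le32(1+\pi^2/6)J\le87J$, \eqref{4.1} will follow if we show that in every run
\begin{equation}\label{4.7}
\sum_{A\text{ picked, of level }j}\ln\Big(1+\frac{f(A)}{g(A)}\Big)\le32\,L_j(\partial T).
\end{equation}

A picked block $A$ either ceases to be free, or merges with a free block of at least $|A|$ sites. So a site lies in at most $k_{j+1}-k_j\le\ell_j$ picked blocks of level $j$, and
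\begin{equation}\label{4.8}
\sum_{A\text{ picked, of level }j}f(A)\le2\ell_jL_j(\partial T).
\end{equation}
Call such a block \emph{trapped} if $g(A)<\ell_j/4$. If $A$ is not trapped, $\ln(1+f/g)\le4f/\ell_j$. If it is trapped, $1+f/g\le(1+4f/\ell_j)\,\ell_j/(4g)$, whence
\begin{equation}\label{4.9}
\ln\Big(1+\frac fg\Big)\le\frac{4f}{\ell_j}+\ln\ell_j+2\ln(j+1)\le\frac{4f}{\ell_j}+3\ell_j .
\end{equation}

Let $q$ be the number of trapped blocks of level $j$. Any two of them are nested or disjoint, so they form a forest under inclusion, in which at least $q/2$ nodes have at most one child. For such a node $A$, let $A^\circ$ be $A$ minus its child, or $A$ itself if there is no child. The sets $A^\circ$ are pairwise disjoint. If $A$ has a child, $A^\circ$ contains the free block with which the child was merged. Hence in both cases $2^{k_j}\le|A^\circ|<2^{k_{j+1}}$, and $L_j(\partial A^\circ)\ge\ell_j$ by \eqref{4.6}. Each bond of $\partial A^\circ$ is in the boundary of $A$ or of its child, and both are trapped. Therefore $L_j(\partial A^\circ\cap\partial T)\ge\ell_j/2$. Summing over these nodes gives $q\ell_j/4\le2L_j(\partial T)$.

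By \eqref{4.8} and \eqref{4.9}, the left side of \eqref{4.7} is at most $8L_j(\partial T)+3q\ell_j\le32L_j(\partial T)$.
\end{proof}

\appendix

\section{}\label{app:A}

Here we check \eqref{4.6} in two cases, with $k_j=2^j-1$, so that $\ell_j\le2^{j+1}$. We also set $k_{-1}=-1$.

\begin{prop}\label{chain}
Let $V=\Zz$ and $J_{xy}\ge u_{xy}|x-y|^{-2}$, where $u_{xy}=u_{yx}\in[0,1]$. Suppose that for some integer $R_0\ge1$,
\[
\sum_{r=1}^Ru_{x,x+r}\ge\frac R{R_0}\qquad\text{for all }x\in\Zz,\ R\ge R_0 .
\]
Then $t=11R_0^2$ is admissible. In particular the Peierls estimates hold, and there is a phase transition.
\end{prop}

\begin{proof}
For $k\ge0$ let $N^{(k)}_{xy}=4^{-k}u_{xy}\mathbf 1_{|x-y|\le2^kR_0}$. Then $\sum_kN^{(k)}\le\frac43R_0^2J$. Let $|A|\ge2^k$ and $1\le i\le2^k$. The $i$-th site of $A$ from the right has $i-1$ sites of $A$ on its right. Its bonds to the right which leave $A$ and have length at most $2^kR_0$ therefore have total $u$-weight at least $2^k-i+1$. Summing over $i$ gives $N^{(k)}(\partial A)\ge1/2$.

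Now take $J^{(j)}=8\sum_{k_{j-1}<k\le k_j}N^{(k)}$. The sum has at least $2^{j-1}$ terms, so $J^{(j)}(\partial A)\ge2^{j+1}$ when $|A|\ge2^{k_j}$. Moreover $\sum_jJ^{(j)}\le11R_0^2J$. Theorems \ref{layers} and \ref{main} apply.
\end{proof}

The choice $u_{xy}=\mathbf 1_{|x-y|\ge2}$, $R_0=2$, covers the chains with $J(n)=n^{-2+\alpha}$ for $n\ge2$, for all $\alpha\in[0,1)$ and $J(1)\ge0$, with constants independent of $\alpha$ and $J(1)$.

The same count, on both sides of $A$, shows that $\partial A$ contains at least $2\sum_{i=1}^{|A|}(R-i+1)_+$ pairs at distance at most $R$, with equality for intervals. A summable nonincreasing $J(n)$ is a nonnegative combination of the functions $\mathbf 1_{n\le R}$. For such $J$, therefore, $\phi(L)=H(\{1,\dots,L\})$. For the power laws this is asymptotic to $2L^\alpha/(\alpha(1-\alpha))$ if $\alpha>0$, and to $2\ln L$ if $\alpha=0$.

Finally, for general $V$ suppose that $\sum_k1/\phi(2^k)<\infty$. The couplings $J^{(j)}=2^{j+1}J/\phi(2^{k_j})$ satisfy \eqref{4.6}. Since $\phi$ is nondecreasing, $t=4\sum_{k\ge0}1/\phi(2^k)$ is admissible. Order under a condition of this form is the result of \cite{HST}.

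\section{}\label{app:B}

Call a bond broken if its two spins differ. Inequality \eqref{1.4} is equivalent to the statement that the unbroken bonds of $\partial D$ have total strength at most $\frac\eps2H(D)$.

\medskip
\noindent\emph{The logarithm in \eqref{1.6} is necessary.} Take $\Zz^2$ with unit nearest neighbor couplings and add sites $x,y_1,\dots,y_N$, $N\ge2$. Join each $y_i$ to the origin with coupling $1$ and to $x$ with coupling $1/N$. Put $\tau=\tanh(\beta/2)$. The new sites hang on the origin, and their correlations with it are at least $\tau$ for $y_i$ and at least $\tanh(\tau^2)$ for $x$. So $\beta_*$ is bounded uniformly in $N$.

Let $\eps=1/N$, $\La=\{x,y_1,\dots,y_N\}$ and $M(\si)=\{x,y_i\}$. Every $D$ with $x\in D\subset\La$ has $H(D)\le N+1$, so that $\frac\eps2H(D)<1$. Hence a droplet cannot contain a site $y_j$ with $j\ne i$. It cannot be $\{x\}$ either, since $H(\{x\})=1$ and the bond $\{x,y_i\}$ is unbroken. Thus $\cD_x$ contains all the $N$ sets $\{x,y_i\}$, each with $H\le2$, and \eqref{1.5} forces $b\ge\frac12\ln(4/\eps)$.

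\medskip
\noindent\emph{Order at one site does not give Peierls estimates at that site.} Take sites $v_2,v_3,\dots$, and join $v_n$ to $v_{n+1}$ by $4^n$ internally disjoint paths, each made of $n$ unit bonds. Summing over the spins inside the paths shows that the magnetization of $x=v_2$ in the plus state is at least $\prod_{n\ge2}\tanh\big((4\tau)^n\big)$. This exceeds $1/2$ for $\tau\ge1/2$.

Let $\La$ consist of all the sites which precede $v_{n+1}$, and let $N=4^n$. There are $n^N$ configurations in which each path from $v_n$ to $v_{n+1}$ has exactly one broken bond and no other bond is broken. All of them have $\si_x=-1$. Suppose that $D\ni x$ satisfies \eqref{1.4}, with $\eps\le1/2$, for one of them. Then at least three quarters of the bonds of $\partial D$ are broken.

If $v_n\notin D$, each of these paths would contain an even number of bonds of $\partial D$, and at most half of $\partial D$ would be broken. So $v_n\in D$ and $\partial D$ meets every path. It follows that $N\le|\partial D|\le4N/3$, and that at least $3N/4$ of the broken bonds lie in $\partial D$. A given $D$ can therefore serve at most $2^{4N/3}n^{N/4}$ of the configurations, and
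\[
\sum_{D\in\cD_x}e^{-bH(D)}\ge\Big(n^{3/4}\,(2e^{b})^{-4/3}\Big)^N .
\]
For every $b$ this tends to infinity with $n$.

\end{document}
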